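\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Loose Legendrian Links on Small Pages of Open Book Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K33, 57R17}
\keywords{contact structures, loose Legendrian links, open book decompositions, support genus, binding number}

\begin{abstract}
We show that every loose Legendrian link in a closed contact $3$-manifold has support genus zero, whatever the homology classes of its components. We also determine the size of the smallest page up to an optimal additive constant. If the underlying framed link is non-isolating on a page $\Sigma$ of any open book of the manifold, then the Legendrian link lies on a page of a supporting open book which is $\Sigma$ with three disks removed. Two disks do not suffice, even for an unknot. In particular, the binding numbers of the overtwisted contact structures on any fixed closed $3$-manifold are uniformly bounded.
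\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux \cite{Gi}, a contact structure on a closed $3$-manifold, or a Legendrian link in it, can be measured by the size of the page of an open book needed to carry it. The first measure is the least genus of such a page, called the support genus $sg$. The second is the least number of boundary components in that genus, called the binding number $bn$. It is natural to ask how much of these numbers is due to contact geometry and how much is forced by topology.

Etnyre \cite{Et} proved that overtwisted contact structures have support genus zero. Etnyre and Ozbagci \cite{EO} bounded their binding numbers in terms of the manifold and the Euler class, which gives a uniform bound on each rational homology sphere. For $S^3$, Lekili \cite{Le} found the optimal bound, namely four. Onaran \cite{On} proved that null-homologous loose Legendrian knots have support genus zero, and Chatterjee \cite{Ch} extended this to loose links all of whose components are null-homologous. Their constructions add boundary components each time a classical invariant is adjusted. Without looseness the support genus can be positive \cite{On,LW,F2}, and Stenhede has announced that it never exceeds one \cite{Ste}.

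We first prove a topological statement. A link $L$ on a page $\Sigma$ is \emph{non-isolating} if every component of $\Sigma-L$ meets $\partial\Sigma$. Every Legendrian link on a page of a supporting open book has this property. We write $\Sigma'$ for $\Sigma$ with three open disks removed.

\begin{theorem}\label{introtop}
Let $L$ be a non-isolating link on a page $\Sigma$ of an open book of $M$. Every homotopy class, relative to $L$, of plane fields tangent to the page along $L$ is realized by an open book of $M$ with page $\Sigma'$ which contains $L$ on a page.
\end{theorem}

This leads to our main result, in which the page may have any genus.

\begin{theorem}\label{main}
Let $L$ be a loose Legendrian link in a closed contact $3$-manifold $(M,\xi)$. Suppose that $L$ is non-isolating on a page $\Sigma$ of some open book of $M$, not necessarily related to $\xi$, and that the page framing is the contact framing. Then $L$ lies on a page of an open book supporting $\xi$ whose page is $\Sigma'$, and the two framings again agree.
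\end{theorem}

Let $b(L)$ be the least number of boundary components of a planar page $\Sigma$ satisfying the hypothesis of Theorem~\ref{main}. This number is finite, and it depends only on the smooth isotopy class of the framed link.

\begin{theorem}\label{loose}
Every loose Legendrian link $L$ in a closed contact $3$-manifold has $sg(L)=0$, and
\[ b(L)\leq bn(L)\leq b(L)+3 . \]
The constant $3$ is optimal: there is a loose Legendrian unknot in $S^3$ with $b(L)=2$ and $bn(L)=5$.
\end{theorem}

Thus the homological hypothesis in \cite{On,Ch} is unnecessary. Moreover, up to an error of three, the binding number does not depend on the rotation numbers or on the overtwisted contact structure. Taking $L$ empty, we remove the dependence on the Euler class from the bound of \cite{EO}.

\begin{corollary}\label{uniform}
If $M$ has a planar open book with $b$ binding components, then $bn(\xi)\leq b+3$ for every overtwisted contact structure $\xi$ on $M$. If an $\ell$-component link is non-isolating on a page of this open book, then each of its loose Legendrian representatives, in each contact structure on $M$, has binding number at most $b+2\ell+3$.
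\end{corollary}

As in \cite{Et,On}, we realize a homotopy class of plane fields by an open book and then apply Eliashberg's classification. The difference is that we create three holes once and make all further adjustments with the monodromy. A curve around the three holes will bound a disk in $M$. Dragging this curve around the page changes the two-dimensional obstruction by an arbitrary even class. Stallings twists \cite{St} along it change the three-dimensional obstruction by an arbitrary even number. Two discrete choices then take care of the parities.

Section 2 collects the background. In Section 3 we construct the monodromies and prove Theorem~\ref{introtop}. In Section 4 we prove the remaining results, and Section 5 contains remarks and questions. The Appendix derives the formulas that we use for planar open books.

\section{Background Information}

Throughout, $M$ is a closed, connected, oriented $3$-manifold. Plane fields are cooriented and contact structures are positive. Links may be empty.

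\subsection{Contact Structures and Links in Contact Manifolds}
A contact structure is \emph{overtwisted} if some Legendrian knot bounds an embedded disk which induces its contact framing. A Legendrian link is \emph{loose} if its complement is overtwisted.

We identify homotopy classes of plane fields with homotopy classes of nowhere zero vector fields by taking positive transversals. Plane fields on $S^3$ are classified by the invariant $d_3$ of \cite{Go}. We use the integer $h=d_3+\frac12$, which vanishes for the standard contact structure. Modifying a plane field in a ball by $k\in\pi_3(S^2)=\Z$ changes $h$ by $\pm k$.

\begin{theorem}[{Eliashberg \cite{El}; see also \cite[Theorem 1.2]{BEM}}]\label{eliashberg}
Let $\xi_0,\xi_1$ be contact structures on $M$ which agree along a link $L$ and are both overtwisted on $M-L$. If they are homotopic as plane fields relative to $L$, then an isotopy of $M$ fixing $L$ pointwise carries $\xi_0$ to $\xi_1$.
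\end{theorem}

The references assume that $\xi_0=\xi_1$ near $L$, which is easily arranged. Choose contact forms that agree along $L$. Their convex combinations are contact near $L$, and Moser's method gives an isotopy which fixes $L$ and the planes along it, after which the structures agree near $L$.

\subsection{Open Book Decompositions}
Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary, and let $\varphi$ be a diffeomorphism which is the identity near $\partial\Sigma$. The open book $(\Sigma,\varphi)$ is the manifold $M(\Sigma,\varphi)$ obtained from $\Sigma\times[0,1]$ by identifying $(x,1)$ with $(\varphi(x),0)$ and collapsing $\{x\}\times[0,1]$ for each $x\in\partial\Sigma$. We write $t_c$ for the right-handed Dehn twist along $c$.

A vector field is \emph{adapted} if it is positively tangent to the binding and positively transverse to the interiors of the pages. Adapted vector fields form a convex set, so an open book determines a homotopy class of plane fields, as in \cite{GG}. If $L$ lies in the interior of a page, we call a homotopy of vector fields \emph{relative to $L$} if the fields remain positively transverse to the page along $L$. This corresponds to a homotopy of plane fields tangent to the page along $L$. The open book also determines such a relative class.

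A contact form $\alpha$ is \emph{adapted} if it is positive on the binding and $d\alpha$ is a positive area form on the interior of each page. Its Reeb field is then adapted, and the open book is said to \emph{support} $\ker\alpha$. If a Legendrian knot $K$ lies on a page, then contact $(\pm1)$-surgery on $K$ composes the monodromy with $t_K^{\mp1}$. See \cite{Et2} for these facts. The next lemma is a form of the Legendrian realization principle.

\begin{lemma}\label{realize}
Let $L$ be a link in the interior of the page $\Sigma\times\{0\}$.
\begin{enumerate}
\item If $L$ is Legendrian for an adapted contact form, then it is non-isolating and its contact framing is the page framing.
\item If $L$ is non-isolating, then there is an adapted contact form whose kernel is tangent to the page at every point of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A component of $\Sigma-L$ missing $\partial\Sigma$ would have zero $d\alpha$-area by Stokes' theorem. The framings agree because the Reeb field is transverse to both the page and the contact planes.

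(2) Put $\beta=r\,d\vartheta$ on annuli around $L=\{r=0\}$, and $\beta=(C+r)\,d\vartheta$ on a collar of $\partial\Sigma$. Each component of the rest of $\Sigma$ meets the collar, so for large $C$ the integral of $\beta$ over its boundary is positive. Hence $\beta$ extends to a primitive of an area form on $\Sigma$. The construction of \cite{TW}, applied to $\beta$, gives an adapted form equal to $\beta+K\,dt$ near $L$, for a constant $K>0$.
\end{proof}

Now let $\Sigma$ be a disk with $m$ holes. We orient all simple closed curves counterclockwise and use the holes as a basis of $H_1(\Sigma)=\Z^m$. The class of a curve is then a column vector with entries $0$ and $1$. If $\varphi=\prod_k t_{v_k}^{\e_k}$, with $v_k$ essential and $\e_k=\pm1$, set
\[ Q=\sum_k\e_k v_kv_k^T,\qquad d=\sum_k\e_kv_k . \]
The following lemma specializes formulas of \cite{EO}. It is proved in the Appendix.

\begin{lemma}\label{formulas}
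Let $\xi$ be supported by this planar open book.
\begin{enumerate}
\item $H_1(M(\Sigma,\varphi))=\Z^m/Q\Z^m$. The Euler class of $\xi$ is Poincar\'e dual to $\pm d$, where the sign depends only on conventions.
\item If $M(\Sigma,\varphi)=S^3$, and $\sigma(Q)$ denotes the signature of $Q$, then
\[ 4h(\xi)=d^TQ^{-1}d-3\sigma(Q)+2m,\qquad (-1)^{h(\xi)}=\det Q . \]
\end{enumerate}
\end{lemma}

Finally, we need the following purely topological result.

\begin{theorem}[Onaran \cite{On}]\label{onaran}
Every link in $M$ lies on a page of some planar open book of $M$.
\end{theorem}

\section{Plane Fields from Open Book Decompositions}

We prove Theorem~\ref{introtop} in the following more precise form.

\begin{theorem}\label{top}
Let $L$ be a non-isolating link on the page $\Sigma\times\{0\}$ of $M=M(\Sigma,\varphi)$. Let $v$ be a nowhere zero vector field on $M$, positively transverse to the page along $L$. Then $M$ has an open book with page $\Sigma'$ such that:
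\begin{enumerate}
\item one page agrees with $\Sigma\times\{0\}$ near $L$, and it contains a simple closed curve $s$, disjoint from $L$, for which $L\cup s$ is non-isolating;
\item $s$ bounds an embedded disk in $M-L$ which induces the page framing;
\item the adapted vector fields are homotopic to $v$ relative to $L$.
\end{enumerate}
\end{theorem}

The proof takes place inside a handlebody. We first fix notation, write down the monodromies and give an example. Three lemmas then establish their properties.

Let $P$ be a rectangle with $n\geq0$ holes $y_1,\dots,y_n$ in a row from left to right. A vertical segment to the right of the holes cuts off a rectangle $E$. Put $I=E\cap\partial P$. Choose a disk $D$ in the interior of $E$, and continue the row with three more holes $z_1,z_2,z_3$ inside $D$. Removing them from $P,E,D$ gives surfaces $P',E',D'$.

We use the top side of $P$ as base point. For a hole $x$, let $\delta_x$ be the vertical segment from the top side to $x$. The letter $x$ also denotes the loop which follows $\delta_x$, goes counterclockwise around the hole and returns. These loops freely generate $F=\pi_1(P')$. A product of consecutive generators is represented by a convex curve around the corresponding holes, and we denote the curve by the same word.

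For a mapping class $f$ of $P'$ fixing the boundary, define $w_x(f)\in F$ by $f(\delta_x)\simeq w_x(f)\,\delta_x$. These are the familiar words of an Artin presentation. They satisfy
\begin{equation}\label{cocycle}
f(x)=w_x(f)\,x\,w_x(f)^{-1},\qquad w_x(f\circ f')=f(w_x(f'))\,w_x(f).
\end{equation}
If $f$ is a product of powers of twists along disjoint convex curves, then $w_x(f)$ is the product of the same powers of the curves surrounding $x$, read from the outermost to the innermost.

Our monodromies depend on integers $0\leq p\leq n$ and $j,k_1,\dots,k_n$, and on a sign $\e=\pm1$. Put
\[ g=y_{p+1}\cdots y_n,\qquad a_1=gz_1,\qquad a_2=gz_1z_2,\qquad s=z_1z_2z_3 . \]
If $p=n$, then $g=1$ and $t_g$ is the identity. We take for $s$ a curve parallel to $\partial D$ in the interior of $E-D$. For each $i$, let $e_i\subset P-D$ be a simple closed curve surrounding $y_i$ and $D$ and no other hole. Define
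\begin{equation}\label{psi}
\begin{gathered}
\theta=t_g\,t_{z_2}\,t_{a_1}^{-1}\,t_{a_2}^{-1}\,t_{z_1}^{-1}\,t_{z_3}^{-1},\qquad
\rho=t_s^{\,j}\prod_{i=1}^n\big(t_{e_i}t_{y_i}^{-1}\big)^{k_i},\\
\psi=\theta^{\e}\circ\rho .
\end{gathered}
\end{equation}
The curves in $\theta$ are pairwise disjoint. The map $\rho$ is supported in $P-D$, and it becomes isotopic to the identity when regarded as a map of $P$.

\begin{example}
Let $n=0$. Then $P'$ is a sphere with four boundary components, and
\[ \psi=\big(t_{z_1}^{-2}\,t_{z_2}\,t_{z_1z_2}^{-1}\,t_{z_3}^{-1}\big)^{\e}\,t_s^{\,j}. \]
By Lemma~\ref{handlebody} below, these are overtwisted open books of $S^3$. Lemma~\ref{formulas} gives $h=2-2j$ for $\e=1$ and $h=1-2j$ for $\e=-1$. So four binding components suffice for every overtwisted contact structure on $S^3$, which is Lekili's result \cite{Le}.
\end{example}

\begin{lemma}\label{group}
Let $\psi$ be as in \eqref{psi}, and let $\Gamma$ be the quotient of $F$ by the relations $w_{z_1}(\psi)=w_{z_2}(\psi)=w_{z_3}(\psi)$. In $\Gamma$ we have $s=1$ and $w_{y_i}(\psi)=1$ for all $i$. Moreover, $\Gamma$ is generated by $y_1,\dots,y_n$ and $w_{z_1}(\psi)$.
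\end{lemma}

\begin{proof}
Let $F_0=\pi_1(P-D)$, which is the subgroup of $F$ freely generated by $y_1,\dots,y_n,s$. The three arcs $\delta_{z_i}$ are parallel outside $D$, and $\rho$ is the identity on $D'$. So the three words $w_{z_i}(\rho)$ are equal to a single element $\omega\in F_0$. By \eqref{cocycle},
\[ w_{z_i}(\psi)=\theta^\e(\omega)\,w_i,\qquad\text{where } w_i=w_{z_i}(\theta^\e). \]
Hence $\Gamma$ is also defined by the relations $w_1=w_2=w_3$. Call this common value $\tau$. We have
\[ w_1=a_2^{-\e}a_1^{-\e}z_1^{-\e},\qquad w_2=a_2^{-\e}z_2^{\e},\qquad w_3=z_3^{-\e}. \]
The word $w_{y_i}(\theta^\e)$ is trivial for $i\leq p$, and it equals $w=a_2^{-\e}a_1^{-\e}g^{\e}$ for $i>p$.

Write $a=a_1$, so that $z_1=g^{-1}a$ and $a_2=az_2$. If $\e=1$, the relation $w_1=w_2$ reads $z_2=a^{-1}z_1^{-1}$. In $\Gamma$ we therefore have
\[ z_2=a^{-2}g,\qquad a_2=a^{-1}g,\qquad \tau=g^{-1}a^{-1}g,\qquad z_3=g^{-1}ag, \]
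and so
\[ s=(g^{-1}a)(a^{-2}g)(g^{-1}ag)=1,\qquad w=(g^{-1}a)\,a^{-1}g=1 . \]
If $\e=-1$, the relation reads $z_2^{-1}=az_1$. In this case
\[ z_2=a^{-1}ga^{-1},\qquad a_2=ga^{-1},\qquad \tau=a,\qquad z_3=a, \]
and so
\[ s=(g^{-1}a)(a^{-1}ga^{-1})\,a=1,\qquad w=(ga^{-1})\,a\,g^{-1}=1 . \]
In both cases $\Gamma$ is generated by the $y_i$ and $a$, hence by the $y_i$ and $\tau$.

By \eqref{cocycle}, in $\Gamma$ we now have $\theta^\e(y_i)=y_i$ and $\theta^\e(s)=\tau s\tau^{-1}=1$. Thus for $c\in F_0$, the image of $\theta^\e(c)$ in $\Gamma$ is the word $\bar c$ obtained from $c$ by deleting $s$. Since $\rho$ is trivial as a mapping class of $P$, deleting $s$ from $w_{y_i}(\rho)\in F_0$ gives the trivial word. Therefore
\[ w_{y_i}(\psi)=\theta^\e(w_{y_i}(\rho))\,w_{y_i}(\theta^\e)=1 \quad\text{in }\Gamma. \]
Finally, $w_{z_1}(\psi)=\bar\omega\,\tau$, where $\bar\omega$ is a word in the $y_i$. So $w_{z_1}(\psi)$ can replace $\tau$ as a generator.
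\end{proof}

Suppose now that $P$ is embedded in a page $\Sigma$, preserving orientation, so that $P\cap\partial\Sigma=I$ and $\varphi$ is the identity on $E$. Let $H\subset M(\Sigma,\varphi)$ be the image of
\[ \big(P\times[\tfrac13,\tfrac23]\big)\cup\big(E\times[0,1]\big). \]
The image of $E\times[0,1]$ is a ball around an arc of the binding. Thus $H$ is a handlebody of genus $n$, with meridian disks $\delta_{y_i}\times[\frac13,\frac23]$.

Remove the holes $z_1,z_2,z_3$ from $\Sigma$ to get $\Sigma'$. We form $M(\Sigma',\varphi\circ\psi)$ from $M(\Sigma',\varphi)$ by cutting along $P'\times\{\frac12\}$ and regluing by $\psi$. Then
\begin{equation}\label{replace}
M(\Sigma',\varphi\circ\psi)=\big(M(\Sigma,\varphi)-H\big)\cup H_\psi ,
\end{equation}
where $H_\psi$ is the part coming from $(P'\times[\frac13,\frac23])\cup(E'\times[0,1])$. The manifolds $H$ and $H_\psi$ do not depend on $(\Sigma,\varphi)$, and they agree near their boundaries.

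Choose adapted vector fields which equal $\partial_t$ outside a thin neighborhood of the binding and have a fixed standard form inside it. We call them $R$ and $R_\psi$, for the old and the new open book respectively. Their restrictions to $H$ and $H_\psi$ are independent of $(\Sigma,\varphi)$. The two fields agree outside these pieces and near their boundaries.

\begin{lemma}\label{handlebody}
For $\psi$ as in \eqref{psi}, there is a diffeomorphism $H_\psi\to H$ which is the identity near the boundary. The curve $s\times\{0\}$ bounds an embedded disk in $H_\psi$ which induces the page framing.
\end{lemma}

\begin{proof}
The part of $H_\psi$ at the levels $[\frac13,\frac23]$ is homotopy equivalent to $P'$. We identify its fundamental group with $F$ using the level $\frac23$. A path $c$ at level $\frac13$ then corresponds to $\psi(c)$.

The surface $E'$ deformation retracts onto the union of $I$, the boundaries of the three holes and the three arcs $\delta_{z_i}$. The first two parts lie in the binding. So, up to homotopy, the remaining levels contribute three $2$-cells, attached along the words $w_{z_i}(\psi)$. Thus $\pi_1(H_\psi)$ is the quotient of $\Gamma$ by $w_{z_1}(\psi)$. By Lemma~\ref{group}, it is generated by $n$ elements.

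The boundary of the meridian disk $\delta_{y_i}\times[\frac13,\frac23]$ of $H$ is a curve in $\partial H=\partial H_\psi$. In $H_\psi$ it represents $w_{y_i}(\psi)^{\pm1}$ up to conjugacy, which is trivial by Lemma~\ref{group}. By Dehn's lemma \cite{He} and the usual innermost circle argument, these $n$ curves bound disjoint disks in $H_\psi$.

Cutting along the disks gives a connected manifold $B$ with $\partial B=S^2$, and $\pi_1(H_\psi)$ is the free product of $\pi_1(B)$ with a free group of rank $n$. Grushko's theorem gives $\pi_1(B)=1$, so $B$ is a ball by the Poincar\'e conjecture \cite{MT}. The identity of the boundary therefore extends over the disks and then over $B$.

For the second claim, cut $H_\psi$ along $(E-\operatorname{int}D)\times\{0\}$ to obtain a manifold $Y$. Only $D'\times\{0\}$ and $D'\times\{1\}$ are now glued. The surface $D'$ deformation retracts onto the boundaries of the three holes together with two arcs, homotopic to $\delta_{z_1}^{-1}\delta_{z_2}$ and $\delta_{z_2}^{-1}\delta_{z_3}$. The argument above gives two $2$-cells, with relations $w_{z_1}(\psi)=w_{z_2}(\psi)$ and $w_{z_2}(\psi)=w_{z_3}(\psi)$. So $\pi_1(Y)=\Gamma$.

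The curve $s\times\{1\}\subset\partial Y$ is thus null-homotopic in $Y$, and by Dehn's lemma it bounds a properly embedded disk. After regluing, this is an embedded disk bounded by $s\times\{0\}$. It misses a parallel copy of $s$ in the page, so it induces the page framing.
\end{proof}

We use this diffeomorphism to regard $R_\psi$ as a vector field on $H$.

\begin{lemma}\label{allclasses}
Let $v$ be a nowhere zero vector field on $H$ which equals $R$ near $\partial H$. For a suitable numbering of the holes of $P$, and suitable parameters in \eqref{psi}, the field $R_\psi$ is homotopic to $v$ relative to $\partial H$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be $P$ enlarged by a collar along $\partial P-I$. We embed $H$ in the two manifolds
\[ M_0=M(\Sigma_0,\mathrm{id})=\#^n(S^1\times S^2),\qquad M_1=M(\Sigma_0,t_{y_1}\cdots t_{y_n})=S^3, \]
and extend vector fields from $H$ by $R$. Let $e(v)\in H_1(M_0)=H_1(P)=\Z^n$ be Poincar\'e dual to the Euler class in $M_0$. Let $h(v)\in\Z$ be the invariant in $M_1$.

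These two invariants determine $v$ up to homotopy relative to $\partial H$. Indeed, the first obstruction to a homotopy between $v$ and $v'$ lies in $H^2(H,\partial H)=H_1(P)$, and twice this class is $e(v)-e(v')$. If it vanishes, the fields differ up to homotopy by an element of $\pi_3(S^2)$, which is detected by $h$. Since $e(R)=0$, the class $e(v)$ is even. So it suffices to realize every pair in $2\Z^n\times\Z$ as $(e(R_\psi),h(R_\psi))$.

\smallskip
\emph{The Euler class.} By \eqref{replace}, $e(R_\psi)$ is computed by the open book $(\Sigma_0',\psi)$. We write classes in $H_1(P')=\Z^{n+3}$ additively, so that $e_i=y_i+s$. Put $u=\sum k_iy_i$ and $J=j+\sum k_i$. The data of Lemma~\ref{formulas} are
\begin{align*}
Q_\psi={}&\e\,(gg^T+z_2z_2^T-a_1a_1^T-a_2a_2^T-z_1z_1^T-z_3z_3^T)\\
&+j\,ss^T+\sum_i k_i(e_ie_i^T-y_iy_i^T),\\
d_\psi={}&-\e\,(2z_1+a_1+z_3)+Js .
\end{align*}
Let $\nu=\e(-z_1+2z_2-z_3)$. Its dot products with $g,y_i,e_i,s$ vanish, while
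\[ a_1\cdot\nu=z_1\cdot\nu=z_3\cdot\nu=-\e,\qquad a_2\cdot\nu=\e,\qquad z_2\cdot\nu=2\e. \]
It follows that
\begin{equation}\label{nu}
Q_\psi\nu=2z_2+a_1-a_2+z_1+z_3=s,\qquad s\cdot\nu=0,\qquad d_\psi\cdot\nu=4 .
\end{equation}
We also have
\[ Q_\psi z_2=-\e a_1+u+Js,\qquad Q_\psi z_3=-\e z_3+u+Js. \]
Modulo the image of $Q_\psi$, therefore, $s=0$, $a_1=z_3=\e u$ and $z_1=\e u-g$. The curves $y_i\times\{\frac23\}$ lie on $\partial H$, so the identification with $M_0$ preserves their classes. Hence
\[ e(R_\psi)=\pm(2\e g-4u). \]

Let $x\in\Z^n$ be given. Number the holes and choose $p$ so that the coefficient of $y_i$ in $x$ is odd exactly when $i>p$. For either sign $\e$ we can then choose the $k_i$ so that $\pm(\e g-2u)=x$. This gives $e(R_\psi)=2x$ for every $j$.

\smallskip
\emph{The invariant $h$.} In $M_1$ the data are $Q=Q_\psi+\sum y_iy_i^T$ and $d=d_\psi+\sum y_i$. They also satisfy \eqref{nu}. Increasing $j$ by one replaces $Q$ by $Q+ss^T$ and $d$ by $d+s$. By \eqref{nu},
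\[ (Q+\lambda ss^T)^{-1}=Q^{-1}-\lambda\nu\nu^T\qquad\text{for all real }\lambda. \]
So the signature does not change, and $d^TQ^{-1}d$ changes by
\[ 2\,d\cdot\nu+s\cdot\nu-\big((d+s)\cdot\nu\big)^2=8-16=-8 . \]
Thus $h$ decreases by $2$. As $j$ varies, we obtain all integers of one parity.

It remains to see that both parities occur. The block of $Q_\psi$ belonging to $z_1,z_2,z_3$ is
\[ C=\e\begin{pmatrix}-3&-1&0\\-1&0&0\\0&0&-1\end{pmatrix}+J\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad \det C=\e . \]
The cokernel of $Q_\psi$ is $H_1(M_0)=\Z^n$, so $Q_\psi$ has rank $3$. The Schur complement of $C$ in $Q_\psi$ is therefore zero, and its Schur complement in $Q$ is the identity matrix. Hence $(-1)^h=\det Q=\e$.

To realize a given pair $(2x,h)$, we take $\e=(-1)^h$, then choose $p$ and the $k_i$ as above, and finally choose $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
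The first obstruction to a homotopy from $R$ to $v$ relative to $L$ is a class $o\in H^2(M,L)\cong H_1(M-L)$. Take a loop in $M-L$ transverse to $\Sigma\times\{0\}$. Since $L$ is non-isolating, each intersection point can be pushed within $\Sigma-L$ to the binding and removed. So $o$ is the image of some $x\in H_1(\Sigma\times\{\frac12\})$.

We can write $x$ as an integer combination of disjoint curves of the following kinds: a curve parallel to each boundary component but one and, if the genus is positive, one non-separating curve. This is possible because each class on a closed surface of positive genus is a multiple of a non-separating simple closed curve.

At the remaining boundary component choose a half-disk $E$, disjoint from $L$, on which $\varphi$ is the identity. Join the curves to $E$ by disjoint arcs which do not cross the curves. Thickening the result gives a planar subsurface $P$ as above, with $x$ in the image of $H_1(P)$. The corresponding handlebody $H$ is disjoint from $L$.

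Every class in $H^2(H,\partial H)=H_1(P)$ is the first obstruction between $R$ and some vector field which differs from $R$ only inside $H$. Choose such a field $v'$ for the class $x$. The first obstruction between $v'$ and $v$ relative to $L$ then vanishes. After modifying $v'$ in a ball in $H$, we may assume that $v'$ is homotopic to $v$ relative to $L$.

Lemma~\ref{allclasses} gives $\psi$ such that $R_\psi$ is homotopic to $v'$ on $H$ relative to $\partial H$. By \eqref{replace} and Lemma~\ref{handlebody}, $(\Sigma',\varphi\circ\psi)$ is an open book of $M$ which agrees with the old one outside $H$, and it satisfies (2) and (3). The curve $s$ cuts off a disk with three holes from the component of $\Sigma'-L$ containing $E'$, and the rest of that component still contains $I$. So (1) holds as well.
\end{proof}

\section{Support Genus and Binding Number of Legendrian Links}

\begin{definition}
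An open book \emph{supports} a Legendrian link $L\subset(M,\xi)$ if $\xi$ has an adapted contact form and $L$ lies in the interior of a page. The \emph{support genus} $sg(L)$ is the least genus of such an open book. The \emph{binding number} $bn(L)$ is the least number of binding components among those of genus $sg(L)$.
\end{definition}

By Lemma~\ref{realize}(1), the contact and page framings automatically agree, so this is the support genus of \cite{On,Ch}. For the empty link we recover the invariants of \cite{EO}.

\begin{proof}[Proof of Theorem~\ref{main}]
Since the framings agree, we may rotate the normal disks of $L$ by an isotopy so that $\xi$ equals the oriented tangent plane of the page along $L$. Apply Theorem~\ref{top} to a vector field positively transverse to $\xi$.

By Lemma~\ref{realize}(2), the resulting open book supports a contact structure $\eta$ which is tangent to the page along $L\cup s$. In particular, $\eta=\xi$ along $L$. The Legendrian knot $s$ bounds a disk in $M-L$ inducing its contact framing, so $\eta$ is overtwisted on $M-L$. The Reeb field is adapted, so $\eta$ and $\xi$ are homotopic relative to $L$.

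By Theorem~\ref{eliashberg}, an isotopy fixing $L$ carries $\eta$ to $\xi$. The image of the open book supports $L\subset(M,\xi)$ and has page $\Sigma'$.
\end{proof}

To apply this theorem we must be able to prescribe page framings.

\begin{lemma}\label{framing}
Let $L$ lie on a page $\Sigma$ of an open book of $M$. Let $K$ be a component of $L$ such that the region of $\Sigma-L$ on one side of $K$ meets $\partial\Sigma$, and let $k\in\Z$. Then $L$ is isotopic to a link on a page of an open book of $M$ with the same genus and two more binding components, in such a way that:
\begin{enumerate}
\item the page framing of $K$ changes by $k$, and the other framings are unchanged;
\item the regions on both sides of $K$ meet the boundary, as do all regions which met it before.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a pair of pants with boundary-parallel curves $c_1,c_2,c_3$ and monodromy $t_{c_1}t_{c_2}^{-1}t_{c_3}^{k+1}$. This open book of $S^3$ is obtained from the sum of a positive and a negative Hopf band by $k+1$ Stallings twists along $c_3$; see \cite{St,EO}. Before the twisting, $c_1$ has page framing $-1$ and forms a Hopf link with $c_3$. Afterwards it is therefore an unknot with page framing $k$.

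Form the boundary connected sum of the two open books, using the third boundary component of the pair of pants and a point of $\partial\Sigma$ in the given region. Replace $K$ by its band sum with $c_1$ along an arc in the page which avoids $L$ and crosses the summing arc once. This is a connected sum with a $k$-framed unknot in the $S^3$ summand, which gives (1).

The given region has been cut along an arc joining two different components of its boundary. So it stays connected, and it contains the hole inside $c_2$. The region on the other side of $K$ acquires the hole inside $c_1$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loose}]
By Theorem~\ref{onaran}, $L$ lies on some planar page. If some region misses the boundary, then one such region is adjacent to a region which meets the boundary. So repeated use of Lemma~\ref{framing} makes $L$ non-isolating. One more application for each component makes the page framing equal to the contact framing. Thus $b(L)$ is finite. Theorem~\ref{main} now gives $sg(L)=0$ and $bn(L)\leq b(L)+3$, and Lemma~\ref{realize}(1) gives $b(L)\leq bn(L)$.

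For optimality, let $\xi$ be the overtwisted contact structure on $S^3$ with $h=10$. Let $L$ be the standard Legendrian unknot, with $tb=-1$ and $rot=0$, in a Darboux ball disjoint from an overtwisted disk. As a framed knot, $L$ is the core of a positive Hopf band, so $b(L)=2$. We show that $bn(L)\geq5$.

Suppose that $L$ is supported by an open book whose page is a disk with $m\leq3$ holes. Let $Q,d$ be its data and let $v\in\Z^m$ be the class of $L$. Give $\Z^m$ the unimodular form $\langle x,y\rangle=x^TQ^{-1}y$.

Contact $(+1)$-surgery on $L$ gives $S^1\times S^2$ with zero Euler class \cite{DGS}. It is supported by a planar open book with data $Q-vv^T$ and $d-v$. By Lemma~\ref{formulas}(1), the matrix $Q-vv^T$ is singular. Hence $\langle v,v\rangle=1$, and $Q^{-1}v$ lies in its kernel. By the same lemma $d-v$ lies in its image, so $\langle d-v,v\rangle=0$.

Thus $\Z^m=\Z v\oplus\Lambda$, where $\Lambda=v^\perp$ is unimodular of rank $r=m-1\leq2$, and $d=v+d'$ with $d'\in\Lambda$. Lemma~\ref{formulas}(2) becomes
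\[ 40=\langle d',d'\rangle-3\sigma(\Lambda)+2r,\qquad \det\Lambda=1 . \]
So $\Lambda$ is either negative definite of rank $2$ or positive definite. In the first case the right side of the first equation is at most $10$, which is impossible. In the second case $\Lambda$ is the standard lattice $\Z^r$, and $40+r$ is a sum of $r$ squares. This fails for $r=0$, $1$ and $2$. Hence $bn(L)=5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
The first statement is Theorem~\ref{main} for the empty link. For the second, apply Lemma~\ref{framing} once to each component, and then apply Theorem~\ref{main}.
\end{proof}

\section{Final Remarks and Questions}

\begin{remark}
The norm of a contact structure is the least value of $-\chi(\Sigma)$ over its supporting open books \cite{EO}. Theorem~\ref{main} holds in every genus. So the norm of any overtwisted contact structure on $M$ exceeds the least value of $-\chi(\Sigma)$ over all open books of $M$ by at most three.
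\end{remark}

\begin{remark}
Looseness is needed for both conclusions of Theorem~\ref{loose}. Non-loose knots of positive support genus in overtwisted manifolds are given in \cite{On}.

For the binding number, let $U_n$ be a Legendrian unknot in the tight $S^3$ with $tb=1-n$ and $|rot|=n-2$. It has support genus zero \cite{On}, and $b(U_n)\leq3$ by the proof of Lemma~\ref{framing}. Legendrian surgery on $U_n$ gives a universally tight $L(n,1)$, whose binding number is $n$ by a theorem of Farkas \cite{F1}. Hence $bn(U_n)-b(U_n)$ is unbounded.
\end{remark}

The constant in Theorem~\ref{loose} is optimal for framed links. We do not know whether the second bound in Corollary~\ref{uniform}, which allows all framings at once, is optimal.

\begin{question}
For knots, can the bound $b+5$ in Corollary~\ref{uniform} be lowered?
\end{question}

If the bound announced in \cite{Ste} holds, what remains is to decide which links with tight complement have support genus zero. Our method does not apply to them. Theorem~\ref{loose} shows that a loose link keeps support genus zero when any Legendrian link is added in a small Darboux ball. We have not been able to decide whether this property characterizes looseness.

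\begin{question}
Suppose that $sg(L\cup L')=0$ for every Legendrian link $L'$ in a Darboux ball disjoint from $L$. Must $L$ be loose?
\end{question}

\section{Appendix}

Here we prove Lemma~\ref{formulas}. For positive twists, the description of the intersection form and the Chern class below also appears in \cite{GGP}.

\begin{proof}[Proof of Lemma~\ref{formulas}]
Let $N$ be the number of twists and $q$ the number of negative ones. The open book bounds an achiral Lefschetz fibration $X$ with $m$ one-handles and $N$ two-handles. The two-handles are attached along the $v_k$, with framing $-\e_k$ relative to the page.

Let $r_k$ be the winding number of $v_k$ in a trivialization of $T\Sigma$, and let $\mu_k$ be its meridian. Let $c\in H^2(X)$ be the class whose cocycle takes the value $r_k$ on the $k$-th two-handle. By \cite[Section 3]{EO}, the Euler class of $\xi$ is Poincar\'e dual to $\sum r_k\mu_k$, and when it is torsion,
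\[ d_3(\xi)=\tfrac14\big(c^2-3\sigma(X)-2\chi(X)\big)+q . \]

Draw $\Sigma$ in a horizontal plane, with a dotted circle through each hole and with the $v_k$ in parallel planes. The $v_k$ then have pairwise linking numbers zero, and their page framings are zero. In the trivialization coming from the plane, every $r_k$ equals $1$.

(1) The two-handles give the relations $\mu_k=\pm\e_kv_k$, with a sign independent of $k$. The $i$-th dotted circle gives $\sum_k(v_k)_i\,\mu_k=0$. Eliminating the $\mu_k$ yields the presentation matrix $Q$, and $\sum\mu_k=\pm d$.

(2) Let $V:\Z^N\to\Z^m$ be the matrix with columns $v_k$, and let $S=\operatorname{diag}(\e_1,\dots,\e_N)$. Then $Q=VSV^T$. We have $H_2(X)=\ker V$, and the intersection form is the restriction of $-S$. Since $Q$ is invertible, there is an $S$-orthogonal splitting
\[ \mathbb{Q}^N=\ker V\oplus\operatorname{im}(SV^T). \]
On the second summand, identified with $\mathbb{Q}^m$, the form $S$ becomes $Q$ and the covector $(1,\dots,1)$ becomes $d$.

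Write $T=\sum\e_k=N-2q$. This is both the signature of $S$ and the square of $(1,\dots,1)$ with respect to $S^{-1}$. Therefore
\[ \sigma(X)=\sigma(Q)-T,\qquad c^2=d^TQ^{-1}d-T,\qquad \chi(X)=1-m+T+2q . \]
Substituting gives $4d_3=d^TQ^{-1}d-3\sigma(Q)+2m-2$, which is the first formula.

Finally, $d$ is the diagonal of $Q$, so it is characteristic for the unimodular form $Q^{-1}$. By van der Blij's lemma \cite{MH}, $d^TQ^{-1}d\equiv\sigma(Q)\pmod 8$. Hence $h\equiv(m-\sigma(Q))/2\pmod2$. The right side is the number of negative eigenvalues of $Q$, so $(-1)^h=\det Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{Ch} R. Chatterjee, \emph{Links in overtwisted contact manifolds}, arXiv:2011.12217.

\bibitem{DGS} F. Ding, H. Geiges and A. I. Stipsicz, \emph{Surgery diagrams for contact $3$-manifolds}, Turkish J. Math. 28 (2004), 41--74.

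\bibitem{El} Y. Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{Et} J. B. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. 2004, no. 79, 4255--4267.

\bibitem{Et2} J. B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5, Amer. Math. Soc., 2006, 103--141.

\bibitem{EO} J. B. Etnyre and B. Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. 360 (2008), 3133--3151.

\bibitem{F1} C. D. Farkas, \emph{Binding numbers of tight contact structures on $L(n,1)$}, arXiv:2607.21229.

\bibitem{F2} C. D. Farkas, \emph{On the support genus of Legendrian positive torus knots}, arXiv:2612.32599.

\bibitem{GGP} P. Ghiggini, M. Golla and O. Plamenevskaya, \emph{Surface singularities and planar contact structures}, Ann. Inst. Fourier 70 (2020), 1791--1823.

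\bibitem{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{GG} E. Giroux and N. Goodman, \emph{On the stable equivalence of open books in three-manifolds}, Geom. Topol. 10 (2006), 97--114.

\bibitem{Go} R. E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

\bibitem{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{Le} Y. Lekili, \emph{Planar open books with four binding components}, Algebr. Geom. Topol. 11 (2011), 909--928.

\bibitem{LW} Y. Li and J. Wang, \emph{The support genera of certain Legendrian knots}, J. Knot Theory Ramifications 21 (2012), 1250105.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

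\bibitem{On} S. \c{C}elik Onaran, \emph{Invariants of Legendrian knots from open book decompositions}, Int. Math. Res. Not. 2010, no. 10, 1831--1859; arXiv:0905.2238.

\bibitem{St} J. R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{Ste} E. Stenhede, \emph{Every Legendrian link in every contact three-manifold has support genus at most one}, preprint, 2026, as reported in \cite{F2}.

\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\end{thebibliography}

\end{document}
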